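\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{assume}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Global regularity for dissipative active scalars]
{A short proof of the Chae--Constantin--Wu theorem on dissipative active scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chae, Constantin and Wu obtained global regularity in extended Besov spaces for
active scalars with dissipation $(-\Delta)^\alpha$ and velocity
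$\mathcal R\Lambda^{-1}P(\Lambda)\theta$. We give a simpler proof. A dyadic block,
carried to the final time by the fractional heat semigroup, solves a transport
equation without dissipation, and one commutator estimate then treats every $L^q$
and every $\alpha>0$. The global bound needs no lower bound for the fractional
Laplacian, no paraproduct and no Gronwall argument, and it is uniform in time.
We also prove local existence and uniqueness, which had only been sketched.
For $\alpha>1$ the maximum principle fails, and the $L^1\cap L^\infty$ bound
remains a hypothesis even for divergence-free velocities.
\end{abstract}

\maketitle

\section{Introduction}

We study the initial-value problem
\begin{equation}\label{eq}
\pp_t\theta+u\cdot\nabla\theta+\kappa\Lambda^{2\alpha}\theta=0,\qquad
u=T\theta,\qquad \theta(\cdot,0)=\theta_0
\end{equation}
in $\R^d$. Here $\kappa,\alpha>0$, $\Lambda=(-\Delta)^{1/2}$, and every component of
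$T$ has the form $\pm\mathcal R_l\Lambda^{-1}P(\Lambda)$ with $\mathcal R_l$ a Riesz
transform. In the plane, $P=1$ and $\alpha=1$ give the vorticity form of the
Navier--Stokes equations, and $P(\Lambda)=\Lambda$ gives the surface
quasi-geostrophic (SQG) equation.

Chae, Constantin and Wu \cite{CCW} showed that solutions stay regular when
$P(|\xi|)$ is smaller than $|\xi|^{2\alpha}$ by a little more than a logarithm.
They split the nonlinearity into five terms and close with Gronwall's inequality.
The dissipation enters through two substantial results: the generalized Bernstein
inequality (see \cite{CMZ}) in $L^q$, $q<\infty$, and the frequency-localized maximum
principle of \cite{WZ} in $L^\infty$. The Lagrangian method of Hmidi and Keraani
\cite{HK} avoids both, but has to estimate the action of a flow map on
$\Lambda^{2\alpha}$ and on dyadic blocks. Pointwise maximum principles
\cite{CV,DKSV,Ca} reach critical and slightly supercritical equations. They require
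$\alpha\le1$ and control a modulus of continuity, after which the Besov norm still
has to be propagated. Our aim is a proof that uses none of these tools.

The symbols and the spaces are those of \cite{CCW}.

\begin{assume}\label{cond}
The function $P=P(|\xi|)\ge0$ is continuous, smooth for $\xi\ne0$ and nondecreasing
in $|\xi|$. For some $C$ and $C_0$,
\[
\sup_{1/2\le|\xi|\le2}\big|(I-\Delta_\xi)^nP(2^j|\xi|)\big|\le C\,P(C_02^j),
\qquad j\in\mathbb Z,\quad 1\le n\le 1+[d/2].
\]
\end{assume}

By monotonicity we may take $C_0\ge2$, and we put $P_j=P(C_02^j)$. As in \cite{CCW0},
let $\psi$ be smooth and radial, equal to $1$ for $|\xi|\le3/4$ and to $0$ for
$|\xi|\ge11/12$. Let $S_j$ have the symbol $\psi(2^{-j}\xi)$, and set $\Delta_{-1}=S_0$
and $\Delta_j=S_{j+1}-S_j$ for $j\ge0$. We write $\|\cdot\|_p$ for the $L^p$ norm.

\begin{define}
Given a nondecreasing sequence $A_j\ge0$, $j\ge-1$, put $w_j=2^{sA_j}$, and $w_j=1$
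for $j<-1$. The extended Besov space $B=B^{s,A}_{q,\infty}$ has the norm
$\|f\|_B=\sup_{j\ge-1}w_j\|\Delta_jf\|_q$. We set $X=L^1\cap L^\infty$ and $Y=X\cap B$.
\end{define}

By a solution on a compact time interval we mean a weakly continuous $\theta$,
bounded in $X$, with $u$ and $\nabla u$ bounded in $L^1+L^\infty$, which satisfies
\eqref{eq} in distributions with
$u\cdot\nabla\theta=\nabla\cdot(u\theta)-\theta\,\nabla\cdot u$. Under \eqref{sb}
below, the requirement on $u$ is automatic if $\theta$ is bounded in $Y$.

\begin{thm}\label{main}
Let $\kappa,\alpha>0$, $s>1$ and $2\le q\le\infty$, and let $P$ satisfy
Condition~\ref{cond}. Suppose that
\begin{gather}
\sup_{j\ge-1}\ \sum_{k\ge\max(j-1,-1)}\frac{w_{j-2}\,P_k}{w_k\,P_j}<\infty,\label{sb}\\
\ep_j:=\frac{w_j}{w_{j-2}}\,(j+2)\,P_j\,2^{-2\alpha j}\to0
\quad\text{as }j\to\infty.\label{decay}
\end{gather}
For each $\theta_0\in Y$, problem \eqref{eq} has a unique maximal solution
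$\theta\in L^\infty_{\rm loc}([0,t^*);Y)$. If $\theta$ is bounded in $X$ on $[0,t^*)$,
then $t^*=\infty$ and
\[
\theta\in L^\infty\big([0,\infty);B^{s,A}_{q,\infty}(\R^d)\big).
\]
The bound in $X$ holds whenever $u$ is divergence-free and $\alpha\le1$.
\end{thm}

This is Theorem 1.4 of \cite{CCW}, with two assumptions written out that are tacit in
its proof. We do not prove the statement without them.

First, that proof applies the multiplier bounds with $C_0=2$, and the hypotheses in
\cite{CCW} are written accordingly. For $C_0=2$, \eqref{sb} is their first hypothesis
and \eqref{decay} follows from their second. The value of $C_0$ is immaterial when
$P(2r)\le CP(r)$ for $r\ge1$. This holds in all their examples, and their first
hypothesis forces it whenever $A_{j+1}-A_j$ is bounded.

Second, \cite{CCW} does not restrict $\alpha$ in the divergence-free case, but obtains
the bound in $X$ from the maximum principle, which is false for $\alpha>1$. Indeed,
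radial solutions in the plane solve the linear equation, whose kernel then changes sign
\cite{LS}. So the unconditional divergence-free assertion for $\alpha>1$ is not
established there, and we obtain only the part given in Remark~\ref{hyper}. When the
bound in $X$ is assumed, our proof covers all $\alpha>0$, although the generalized
Bernstein inequality can also fail for $\alpha>1$ \cite{LS}.

The choice $A_j=j+1$ gives the principal example. Here \eqref{sb} holds because
$s>\beta$, and \eqref{decay} because $\beta<2\alpha$.

\begin{cor}
Let $d=2$ and $u=\nabla^\perp\Delta^{-1}\Lambda^\beta(\log(1-\Delta))^\gamma\theta$,
where $\gamma\ge0$ and $0\le\beta<2\alpha\le2$. If $s>\max(1,\beta)$ and
$2\le q\le\infty$, each datum in $X\cap B^s_{q,\infty}$ has a unique global solution
bounded in that space.
\end{cor}

The proof rests on one observation. For fixed $t$, the function
$\Delta_je^{-\kappa(t-r)\Lambda^{2\alpha}}\theta(r)$ solves a pure transport equation in
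$r$, and the dissipation appears only as exponential smallness of the source. The closest
earlier idea is Duhamel's formula along a characteristic, used for Schauder estimates by
Chaudru de Raynal, Menozzi and Priola \cite{CMP} and, block by block, by Hao, Wu and Zhang
\cite{HWZ}. Proposition~\ref{key} is an Eulerian form of that device, valid in every
$L^p$. The commutator estimate is that of Friedrichs and DiPerna--Lions \cite{DL}; it was
used with a heat semigroup in \cite{AT}. The decay of the semigroup on an annulus is from
\cite{Che,HK}, and the multiplier bounds are from \cite{CCW0}. We reprove all three.
The absorption of high frequencies by \eqref{decay} is taken from \cite{CCW}.

Section~\ref{global} proves the global bound, which is the part of the theorem proved in
detail in \cite{CCW}. Section~\ref{local} supplies the local theory, whose details are
omitted there.

\section{Proof of Theorem \ref{main}}\label{global}

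After rescaling $t$ and $P$ we have $\kappa=1$. Put $L=\Lambda^{2\alpha}$ and
$\lambda_j=2^{2\alpha j}$. The exponents $p,p_1,p_2\in[1,\infty]$ always satisfy
$1/p=1/p_1+1/p_2$.

For a Fourier multiplier $m$ with kernel $K$, let
$\|m\|_*=\int(|K(z)|+|z||\nabla K(z)|)\,dz$. An integration by parts gives
\[
[v\cdot\nabla,m]f(x)=\int\nabla K(z)\cdot\big(v(x)-v(x-z)\big)f(x-z)\,dz
+m(f\,\nabla\cdot v)(x),
\]
and therefore
\begin{equation}\label{comm}
\|[v\cdot\nabla,m]f\|_p\le C\|m\|_*\|\nabla v\|_{p_1}\|f\|_{p_2}.
\end{equation}
The norm $\|m\|_*$ is invariant under dilations. For symbols supported in $|\xi|\le2$, the
Cauchy--Schwarz inequality bounds it by the $H^{2n}$ norm of the symbol, where $n=1+[d/2]$.
Hence, if $\chi\in C_c^\infty(\{1/2<|\xi|<2\})$ and $\chi_j$ has the symbol
$\chi(2^{-j}\xi)$, then
\begin{equation}\label{kernels}
\|\chi_je^{-rL}\|_*\le Ce^{-c\lambda_jr},\qquad
\|\chi_jL\|_*\le C\lambda_j,\qquad \|\chi_jT\|_*\le C2^{-j}P_j .
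\end{equation}
For the last bound, Condition~\ref{cond} and interior elliptic regularity show that
$P(2^j|\xi|)$ has $H^{2n}$ norm at most $CP_j$ near the support of $\chi$.

The symbol of $\nabla\Delta_{-1}T$ is in $L^2$, so this operator maps $L^2$ to $L^\infty$.
Thus, for $j\ge0$,
\begin{equation}\label{vel}
2^j\|\Delta_ju\|_p\le CP_j\|\Delta_j\theta\|_p,\qquad
\|\nabla S_ju\|_\infty\le C(j+2)P_j\|\theta\|_{L^2\cap L^\infty}.
\end{equation}
Also $\Delta_{-1}T$ maps $L^1$ to $L^\infty$. For $d\ge2$ its symbol is integrable. For
$d=1$ its kernel is a multiple of $\int_0^\infty\xi^{-1}\sin(z\xi)P\psi\,d\xi$, which is
bounded since $P\psi$ has bounded variation. As $\sum P_k/w_k<\infty$, a bound for $\theta$
in $Y$ bounds $u$ and $\nabla u$ in $L^q+L^\infty$.

\begin{prop}\label{key}
Let $\pp_tf+u\cdot\nabla f+Lf=g$ on $[t_0,t]$, with $f$ weakly continuous and bounded in
$X$, $g$ bounded in $L^1$, and $u,\nabla u$ bounded in $L^1+L^\infty$. Then, for $j\ge1$,
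\begin{multline*}
\|\Delta_jf(t)\|_p\le Ce^{-c\lambda_j(t-t_0)}\|\Delta_jf(t_0)\|_p\\
+\frac C{\lambda_j}\sup_{[t_0,t]}\Big(\|\nabla S_{j-1}u\|_\infty
\max_{|k-j|\le2}\|\Delta_kf\|_p
+\|f\|_{p_2}\sum_{k\ge j-1}2^k\|\Delta_ku\|_{p_1}+\|\Delta_jg\|_p\Big).
\end{multline*}
\end{prop}

\begin{proof}
Set $v=S_{j-1}u$, $m_r=\Delta_je^{-(t-r)L}$ and $F(r)=m_rf(r)$. Then $F$ is smooth in $x$
and Lipschitz in $r$, $F(t)=\Delta_jf(t)$, and the dissipation cancels in $\pp_rF$:
\begin{equation}\label{transport}
\pp_rF+v\cdot\nabla F=[v\cdot\nabla,m_r]f-m_r\big((u-v)\cdot\nabla f\big)+m_rg=:G.
\end{equation}
The $L^p$ estimate for a transport equation gives
\[
\|F(t)\|_p\le\|F(t_0)\|_p+\int_{t_0}^t\big(\|G\|_p+\|\nabla\cdot v\|_\infty\|F\|_p\big)\,dr.
\]
The spectrum of $v$ lies in $|\xi|\le\frac{11}{24}2^j$, so only the blocks $\Delta_kf$ with
$|k-j|\le2$ contribute to the commutator. Estimate it by \eqref{comm}, and write the
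second term of $G$ as
\[
-\nabla\cdot m_r\big((u-v)f\big)+m_r\big(f\,\nabla\cdot(u-v)\big),
\qquad u-v=\sum_{k\ge j-1}\Delta_ku .
\]
By \eqref{kernels}, the integrand is at most $Ce^{-c\lambda_j(t-r)}$ times the expression
in parentheses in the statement. Integration in $r$ finishes the proof.
\end{proof}

For a solution of \eqref{eq} with $\|\theta\|_X\le M$, take $p_2=\infty$ and use
\eqref{vel}. With $a_j=\|\Delta_j\theta\|_p$,
\begin{equation}\label{blocks}
a_j(t)\le Ce^{-c\lambda_j(t-t_0)}a_j(t_0)+\frac{CM}{\lambda_j}\sup_{[t_0,t]}
\Big((j+2)P_j\max_{|k-j|\le2}a_k+\sum_{k\ge j-1}P_ka_k\Big).
\end{equation}

From now on a datum or a solution is called \emph{smooth} if all its spatial derivatives
are in $L^1$, locally uniformly in time. The following local result is proved in
Section~\ref{local}.

\begin{prop}\label{lwp}
Each $\theta_0\in Y$ has a solution bounded in $Y$ on an interval whose length depends only
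on an upper bound for $\|\theta_0\|_Y$. Solutions bounded in $Y$ are determined by their
data and are smooth for $t>0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition~\ref{lwp} provides the maximal solution. Suppose that $\|\theta\|_X\le M$ on
$[0,t^*)$. Fix $t_1<t^*$ and let $E=\sup_{[0,t_1]}\|\theta\|_B<\infty$. Insert
$a_k\le E/w_k$ into \eqref{blocks} with $p=q$. By \eqref{sb},
\[
w_ja_j(t)\le C\|\theta_0\|_B+CM\ep_jE,\qquad j\ge1,\quad t\le t_1.
\]
By \eqref{decay} there is $J=J(M)\ge1$ with $CM\ep_j\le1/2$ for $j\ge J$. For $j<J$ we
simply use $a_j\le CM$. Therefore
\begin{equation}\label{bound}
E\le C\|\theta_0\|_B+Cw_JM .
\end{equation}
This does not depend on $t_1$. So $\theta$ is bounded in $Y$ on $[0,t^*)$, and
Proposition~\ref{lwp} gives $t^*=\infty$.

The last assertion is the usual maximum principle \cite{CC}. For $\alpha\le1$ the
semigroup $e^{-rL}$ contracts $L^p$, so $\int|\theta|^{p-2}\theta L\theta\ge0$. If
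$\nabla\cdot u=0$, then $\|\theta(t)\|_p$ is nonincreasing in $t>0$ for $1<p<\infty$, and
hence for $p=1,\infty$.
\end{proof}

\section{Local existence and uniqueness}\label{local}

We now prove Proposition~\ref{lwp}. Since $A$ can be rescaled, the condition $s>1$ gives
no regularity, and $Y$ may contain data with only a small fraction of a derivative. This is
why the standard argument, given in Lemma~\ref{smooth}, is not enough.

Cutting $|\xi|^{2\alpha}$ and $e^{-|\xi|^{2\alpha}}-1$ into dyadic pieces near the origin
produces multipliers of norm $O(\lambda_j)$, $j<0$. With \eqref{kernels}, this shows that
$\|\Delta_{-1}L\|_*$ and $C_1:=\|e^{-rL}\|_*$ are finite. The latter does not depend on
$r>0$.

\subsection{Smoothing}
Call a positive nonincreasing sequence $\nu$ \emph{admissible} if
\[
(j+2)P_j\nu_{j-2}+\sum_{k\ge j-1}P_k\nu_k=o(\lambda_j\nu_j),
\]
and put $\|f\|_{p,\nu}=\sup_j\|\Delta_jf\|_p/\nu_j$. By \eqref{sb} and \eqref{decay}, the
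sequences $1/w_j$ and $\lambda_j^{-N}$, $N\ge2$, are admissible.

\begin{lemma}\label{boot}
Let $\theta$ be a solution with $\|\theta\|_X\le M$, and suppose that $\|\theta\|_{p,\mu}$
is bounded for one admissible $\mu$. Then, for every admissible $\nu$ and every $N\ge2$,
\[
\|\theta(t)\|_{p,\nu}\le C\|\theta_0\|_{p,\nu}+C,\qquad\text{and}\qquad
\|\Delta_j\theta(t)\|_p\le C(t\lambda_j)^{-N}\quad\text{if }t\le1.
\]
The constants depend on the solution only through $M$.
\end{lemma}

\begin{proof}
The sequence $\nu+\delta\mu$ is admissible uniformly in $\delta>0$, and
$E(t)=\|\theta(t)\|_{p,\nu+\delta\mu}$ is bounded. For any $\gamma>0$, the proof of
\eqref{bound} gives, uniformly in $\delta$,
\[
E(t)\le C\sup_je^{-c\lambda_j(t-t_0)}\frac{a_j(t_0)}{\nu_j}
+\gamma\sup_{[t_0,t]}E+C(M,\gamma).
\]
For the first claim take $t_0=0$ and $\gamma=1/2$. For the second take
$\nu_j=\lambda_j^{-N}$, $t_0=t/2$ and $\gamma=2^{-N-1}$. The first term on the right is
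then at most $CMt^{-N}$, so $\sup t^NE\le C+\frac12\sup t^NE$. Finally let $\delta\to0$.
\end{proof}

Let $\theta$ be a solution bounded in $Y$. By the lemma with $p=q$, the norms
$\|\Delta_j\theta\|_\infty$ and $\|\Delta_ju\|_\infty$ are $O(\lambda_j^{-N})$ for all $N$,
locally uniformly in $t>0$. Proposition~\ref{key} with $p=p_2=1$ then improves a locally
uniform bound $\|\Delta_j\theta\|_1=O(\lambda_j^{-n})$ to $O(\lambda_j^{-n-1})$. Starting
from $n=0$, we find that $\theta$ is smooth for $t>0$. The lemma with $p=\infty$, applied
from time $t/2$, now gives for $t\le1$
\begin{equation}\label{sm}
\|\Delta_j\theta(t)\|_\infty\le C(M,N)(1+t\lambda_j)^{-N}.
\end{equation}
Since $P_j=o(\lambda_j/j)$, it follows that, as $t\to0$,
\begin{equation}\label{grad}
\|\nabla^n\theta\|_\infty\le C_nt^{-\frac n{2\alpha}},\quad
\|\nabla u\|_\infty\le C\omega(t),\quad
\omega(t):=\sum_{j\ge-1}\frac{P_j}{(1+t\lambda_j)^2}=o\Big(\frac1{t|\log t|}\Big).
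\end{equation}
Moreover $u\theta$ and $\theta\,\nabla\cdot u$ are bounded in $L^1$, so the equation gives
\begin{equation}\label{time}
\|\Delta_j(\theta(t)-\theta_0)\|_2\le Ct\,2^{(d+1+2\alpha)j},
\end{equation}
where $C$ depends on the bound in $Y$.

\subsection{Existence}

\begin{lemma}\label{smooth}
A smooth datum has a unique smooth solution, which continues as long as it is bounded in
$X$. Along a segment of smooth data whose solutions have a common bound in $X$, the
solution is a $C^1$ function of the parameter, with values in each $W^{n,1}$.
\end{lemma}

\begin{proof}
Let $\|f\|_{(N)}=\sup_{t\le t_1}\sup_j2^{Nj}\|\Delta_jf\|_1$, where $N>d+1+4\alpha$. If
smooth functions satisfy $\pp_tf+Tf_1\cdot\nabla f+Lf=Tf_2\cdot\nabla f_3$, then, as
$t_1\to0$,
\begin{equation}\label{lin}
\|f\|_{(N)}\le C\|f(0)\|_{(N)}
+o(1)\big(\|f_1\|_{(N)}\|f\|_{(N)}+\|f_2\|_{(N)}\|f_3\|_{(N+1)}\big).
\end{equation}
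Indeed, splitting $Tf_2$ into $S_{j-1}Tf_2$ and a remainder gives
\[
\|\Delta_j(Tf_2\cdot\nabla f_3)\|_1\le CP_j2^{-Nj}\|f_2\|_{(N)}\|f_3\|_{(N+1)}.
\]
For large $j$, Proposition~\ref{key} with $p=p_1=1$ thus yields the small factor
$C(j+2)P_j/\lambda_j$. For the finitely many other $j$, Duhamel's formula yields a factor
$O(t_1)$.

Solve successively the linear equations
$\pp_t\theta^{n+1}+T\theta^n\cdot\nabla\theta^{n+1}+L\theta^{n+1}=0$ with datum $\theta_0$;
their drifts are bounded with all derivatives. By \eqref{lin}, for small $t_1$ the iterates
are bounded in $\|\cdot\|_{(N+1)}$ and converge in $\|\cdot\|_{(N)}$. Lemma~\ref{boot} with
$p=1$ bounds all derivatives of the limit in terms of $\theta_0$ and $M$, which gives
smoothness and continuation. Applied on successive short intervals to the difference of two
solutions, \eqref{lin} gives uniqueness and Lipschitz dependence. Applied to the difference
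of two difference quotients, it then gives $C^1$ dependence.
\end{proof}

Let $\theta$ be a smooth solution with $\|\theta_0\|_Y\le\rho$, and put $M=C_1\rho+2$. As
long as $\|\theta\|_X\le M$, Lemma~\ref{boot} bounds $\theta$ in $Y$, and \eqref{grad}
holds. The identity \eqref{transport} with $v=u$ and $m_r=e^{-(t-r)L}$ gives
\begin{equation}\label{Lp}
\|\theta(t)\|_p\le\|e^{-(t-\tau)L}\theta(\tau)\|_p
+C\int_\tau^t\|\nabla u\|_\infty\|\theta\|_p\,dr .
\end{equation}
For $r\le t/2$ and $t\le1/2$, the $L^1$ bounds on $u\theta$ and $\theta\,\nabla\cdot u$ give
$\|\pp_r(e^{-(t-r)L}\theta(r))\|_X\le Ct^{-(d+1)/(2\alpha)}$. Taking $\tau=t^N$ with
$N=2+(d+1)/(2\alpha)$, we obtain from \eqref{grad}
\[
\|\theta(t)\|_X\le C_1\rho+Ct^2+C\int_{t^N}^t\omega(r)\,dr\le M-1
\qquad\text{for }t\le t_1(\rho).
\]
By continuity, $\theta$ exists on $[0,t_1(\rho)]$ with a bound in $Y$ that depends only on
$\rho$.

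For general $\theta_0\in Y$, apply this to the data $S_n\theta_0$. By \eqref{grad} and the
equation, a subsequence of the solutions converges to some $\theta$ bounded in $Y$. The
convergence is weak in $L^2$, and locally uniform with all spatial derivatives for $t>0$.
The velocities converge weakly to a field with gradient $\nabla T\theta$, that is, to
$T\theta+c(t)$ with $c$ bounded. Then $\theta(x+\int_0^tc,t)$ solves \eqref{eq}, and it
attains the datum by \eqref{time}.

\subsection{Uniqueness}
We use Alinhac's good unknown \cite{Al} to reach a differential inequality of Nagumo type.
Let $\theta^0$ and $\theta^1$ be solutions bounded in $Y$ with the same datum. By
Lemma~\ref{smooth} it suffices to show that they agree on a short interval $[0,t_1]$.

\smallskip
\emph{Step 1: a path of solutions.}
Put $\Sigma_j=\sum_{k\ge j}1/w_k$. Since $P_k$ is nondecreasing, \eqref{sb} gives
$\Sigma_j\le C/w_{j-2}\le C(\Sigma_{j-2}-\Sigma_j)$. Thus $1/w_j$ decays geometrically.
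(In particular, the sequences $A_j=(j+1)^b$ with $b<1$ mentioned in \cite{CCW} do not
satisfy \eqref{sb}.) By interpolation between $L^1$ and $L^q$, the $L^2$ norms of the
blocks of both solutions also decay geometrically. With \eqref{time} this yields
$\delta\in(0,1)$ such that
\begin{equation}\label{start}
\|\theta^1(\tau)-\theta^0(\tau)\|_2\le C\tau^\delta .
\end{equation}
For $0<\tau<t_1$ and $0\le\sigma\le1$, let $\theta=\theta^\sigma$ be the smooth solution
equal to $(1-\sigma)\theta^0(\tau)+\sigma\theta^1(\tau)$ at time $\tau$. If $t_1$ is small,
it exists on $[\tau,t_1]$ with a uniform bound in $X$. It satisfies \eqref{sm} and
\eqref{grad}: use the first estimate of Lemma~\ref{boot} for $t\le2\tau$ and the second for
$t\ge2\tau$. The constants $C$ below do not depend on $\tau$, $\sigma$ or $t_1$.

\smallskip
\emph{Step 2: the good unknown.}
Let $\D=\pp_t+u\cdot\nabla$ and $\eta=\pp_\sigma\theta$, so that
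$(\D+L)\eta=-T\eta\cdot\nabla\theta$. Put $R=t^{-1/(2\alpha)}$ and let $Q$ have the symbol
$\psi(\xi/R)$. Define $V$ by the linear transport equation
\[
\D V=QU,\quad V(\tau)=0,\qquad\text{where}\quad h=QV,\quad U=T\eta+h\cdot\nabla u .
\]
The field $V$ is bounded and continuous in $\sigma$, and $\nabla V\in L^2$. For
$\zeta=\eta+h\cdot\nabla\theta$, direct differentiation gives
\begin{align}
(\D+L)\zeta&=(\D h-U)\cdot\nabla\theta-[h\cdot\nabla,L]\theta,\label{i1}\\
\D h-U&=(Q^2-1)U+(\pp_tQ)V+[u\cdot\nabla,Q]V,\label{i2}\\
\pp_iU&=\pp_iT\zeta+[h\cdot\nabla,\pp_iT]\theta+\pp_ih\cdot\nabla u.\label{i3}
\end{align}
Write $\|f\|_\pm=\|(1+tL)^{\pm1/2}f\|_2$ and
\[
a=\|\zeta\|_2,\qquad z=\|\zeta\|_+,\qquad b=\|\nabla V\|_2 .
\]
We claim that
\begin{equation}\label{two}
\|[h\cdot\nabla,L]\theta\|_2\le Cb/t,\qquad
\|[h\cdot\nabla,\nabla T]\theta\|_2\le C\omega b .
\end{equation}
Let $m=\Delta_jL$ with $j\ge-1$, or $m=\Delta_j\nabla T$ with $j\ge0$. If $2^{j-1}\ge R$,
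only the blocks $\Delta_k\theta$ with $|k-j|\le2$ contribute to $[h\cdot\nabla,m]\theta$.
Otherwise $t\lambda_j\le C$. In both cases \eqref{comm} and \eqref{sm} bound its $L^2$ norm
by $C\|m\|_*(1+t\lambda_j)^{-2}b$, and we sum using \eqref{kernels}.

There remains $m=\Delta_{-1}\nabla T$. Its symbol satisfies $|m|+|\xi||\nabla m|\le C$, by
Condition~\ref{cond} with $n=1$ and the interior gradient estimate. Hence
\[
|m(\xi)-m(\xi')|\,|\xi'|\le C|\xi-\xi'|\big(1_{|\xi|\le1}+1_{|\xi'|\le1}\big).
\]
Constant fields commute with $m$, so by approximation we may assume $h\in L^2$. On the
Fourier side, the Cauchy--Schwarz and Young inequalities then bound the commutator in $L^2$
by $C\|\nabla h\|_2\|\theta\|_2$. This proves \eqref{two}.

\smallskip
\emph{Step 3: the energy estimate.}
Since $P(r)=o(r^{2\alpha})$ at infinity, Plancherel's theorem gives
$t\|\nabla T\zeta\|_-\le o(1)z$ as $t\to0$. So \eqref{i3}, \eqref{two} and \eqref{grad}
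imply
\[
t\|\nabla U\|_-\le o(1)(z+b).
\]
The symbols of $Q^2-1$ and $t\,\pp_tQ$ are $O(|\xi|/R)$, and the kernel of $Q$ gives
$\|[u\cdot\nabla,Q]V\|_2\le CR^{-1}\|\nabla u\|_\infty b$. By \eqref{grad} and scaling,
multiplication by $\nabla\theta$ has norm at most $CR$ for $\|\cdot\|_-$. Therefore
\eqref{i1}, \eqref{i2} and the equation for $V$ yield
\[
\|(\D+L)\zeta\|_-\le C\|\nabla U\|_-+Cb/t,\qquad
\|\D\nabla V\|_2\le C\|\nabla U\|_-+C\omega b .
\]
Pair these with $\zeta$ and $\nabla V$, and note that $t\langle L\zeta,\zeta\rangle=z^2-a^2$.
Given $\ep\in(0,1)$, we obtain for $t_1$ small enough
\[
t\,aa'+z^2-a^2\le\ep z^2+Cbz,\qquad t\,bb'\le\ep(b^2+bz).
\]
Thus $\E=a^2+b^2/\ep$ satisfies
\[
\tfrac12t\,\E'+z^2-a^2\le C\sqrt\ep\,(z^2-a^2+\E).
\]
Fix $\ep$ with $C\sqrt\ep\le\delta/2$. Then $t\E'\le\delta\E$, and \eqref{start} gives
\begin{equation}\label{small}
\E(t)\le(t/\tau)^\delta\E(\tau)\le C\tau^\delta .
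\end{equation}

\smallskip
\emph{Step 4: removing a translation.}
Fix $t\in(0,t_1]$ and solve $dy/d\sigma=h^\sigma(y,t)$ with $y(0)=0$. Then
\[
\frac d{d\sigma}\,\theta^\sigma(x+y)
=\zeta(x+y)-\big(h(x+y)-h(y)\big)\cdot\nabla\theta^\sigma(x+y).
\]
Since $\|\nabla h\|_\infty\le CR^{d/2}b$, \eqref{small} shows that the right side tends to
$0$ in $L^2_{\rm loc}$ as $\tau\to0$, uniformly in $\sigma$. So $\theta^0(t)$ is a local
limit of translates of $\theta^1(t)$, and is therefore such a translate or zero. The same
holds with the roles exchanged. Hence $\theta^0(x,t)=\theta^1(x+y_t,t)$ for some $y_t$, and
by Lemma~\ref{smooth} this identity persists at later times with the same $y_t$.

If $\theta_0=0$, the choice $\theta^1=0$ shows that every solution vanishes. Otherwise
decrease $t_1$ so that $\theta^1(t_1)\ne0$. A nonzero $L^2$ function has no nonzero period,
so $y_t=y_{t_1}$ for all $t\le t_1$. Letting $t\to0$ shows that $y_{t_1}$ is a period of
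$\theta_0$. Thus $y_{t_1}=0$, and Proposition~\ref{lwp} is proved. \qed

\begin{rem}\label{hyper}
In Theorem~\ref{main}, let $\nabla\cdot u=0$ and $\alpha>1$, and suppose also that
$j2^{jd/2}P_j=o(\lambda_j)$, as is the case for logarithmic $P$ in the plane. Then
$t^*=\infty$ and $\theta\in L^\infty([0,\infty);B)$ without any assumed bound in $X$.
Indeed, $\|\theta\|_2$ is nonincreasing. Proposition~\ref{key} with $p=p_2=2$ gives
\eqref{blocks} with $\sup\|\theta\|_2$ in place of $M$ and $2^{jd/2}P_j$ in place of $P_j$.
The same absorption then bounds every Sobolev norm on $[\tau,t^*)$ for $\tau>0$, and hence
bounds $\|\theta\|_\infty$ and $\|\nabla u\|_\infty$. Now \eqref{bound} holds, because its
proof uses only the $L^2\cap L^\infty$ norm. Finally, \eqref{Lp} keeps $\|\theta\|_1$
bounded on bounded intervals.
\end{rem}

\end{document}
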